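\documentclass[letterpaper, 10pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Counting odd genus two curves by Faltings height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the number of genus two curves over $\Q$ with a rational Weierstrass point and exponential Faltings height at most $X$ is $\kappa X^7+O(X^{7-\delta})$, where $\kappa$ is a product of local densities and $\delta>0$. When Weierstrass points come close together, the Faltings height can be smaller than the naive height by a power. We show that this is rare by combining the geometry of numbers with a gap principle and Bhargava's count of quintic fields.
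\end{abstract}

\section{Introduction}

An \emph{odd genus two curve} is a curve of genus two over $\Q$ with a marked rational Weierstrass point. Each one is isomorphic to exactly one curve
\[ y^2=g_c(x)=x^5+c_2x^3+c_3x^2+c_4x+c_5, \]
marked at infinity, where $c=(c_2,c_3,c_4,c_5)\in\Z^4$ has $\Disc g_c\ne0$ and is \emph{minimal} at every prime $p$, meaning that $p^{2i}\nmid c_i$ for some $i$ (see \cite{BG}). Let $\cC$ be the set of such $c$. Statistical questions about these curves are usually studied by ordering them by the \emph{naive height} $\|c\|^2$, where $\|c\|=\max_i|c_i|^{1/i}$. Counting lattice points in a box gives
\[ \#\{c\in\cC \mid \|c\|^2\le X\}\sim 16\,\zeta(28)^{-1}X^7. \]

The naive height is defined through an equation. The intrinsic measure of size is the Faltings height $h_F$ of the Jacobian \cite{Fal}, and one would like to know how many curves have $h_F$ below a given bound. This is a problem of Batyrev--Manin type for the Hodge bundle on a moduli stack; Ellenberg, Satriano and Zureick-Brown \cite{ESZB} give a general framework for such problems. In genus one it was solved by Hortsch \cite{Hor}, who found that the number of elliptic curves over $\Q$ with $h_F<Y$ is asymptotic to a constant times $e^{10Y}$.

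In genus two, the counts that we know of use other heights. Han and Park \cite{HP} count odd hyperelliptic curves over $\mathbb F_q(t)$ by the degree of the discriminant. Genao, Phillips, Saia, Santens and Yin \cite{GPSSY} count abelian surfaces with potential quaternionic multiplication using Igusa invariants. Lupoian and Radi\v cevi\'c \cite{LR} count odd genus two curves with a rational $3$-torsion point on the Jacobian by naive height. To our knowledge, even the exponent of growth of the number of odd genus two curves of bounded Faltings height was not known.

There is an obstacle that does not occur in genus one. For an elliptic curve, the naive and exponential Faltings heights (suitably normalized) agree up to logarithmic factors. In genus two their ratio can be a power of either height. This happens when three or four roots of $g_c$ are close together, in $\C$ or $p$-adically. The set to be counted therefore has long cusps at every place, and deep inside them the congruence conditions have moduli much larger than the coefficients, so that lattice points cannot be counted by volume.

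In this paper we prove, unconditionally, that there are $\kappa,\delta>0$ with
\[ \#\{c\in\cC \mid e^{h_F}\le X\}=\kappa X^7+O(X^{7-\delta}). \]
We deduce that the Jacobians of these curves have bounded average rank when ordered by Faltings height. The Weierstrass point is used throughout. For the number of all genus two curves over $\Q$, our theorem gives only a lower bound of order $X^7$.

\section{The Faltings height in genus two}

Let $J$ be an abelian surface over $\Q$, and let $\eta$ generate the invariant $2$-forms on its N\'eron model over $\Z$. The exponential Faltings height of $J$ is
\[ H_F(J)=e^{h_F(J)}=\Big(\frac14\int_{J(\C)}|\eta\wedge\bar\eta|\Big)^{-1/2}. \]
(This is the height over $\Q$. The stable height takes the same value on all twists.)

For a monic separable quintic $g$, the regular differentials on $y^2=g(x)$ have the basis $\omega_1=dx/2y$, $\omega_2=x\,dx/2y$, and we identify them with invariant differentials on the Jacobian. If $g\in\Z_p[x]$, let $\Omega_p$ be the lattice of invariant differentials on the N\'eron model over $\Z_p$, and define the integer $e_p(g)$ by
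\[ \textstyle\bigwedge^2\Omega_p=p^{e_p(g)}\Z_p\cdot\omega_1\wedge\omega_2. \]
If $g\in\R[x]$, define
\[ H_\infty(g)=\det\Big(\frac12\int_{\C}\frac{x^j\bar x^k}{|g(x)|}\,dA(x)\Big)_{0\le j,k\le1}^{-1/2}, \]
where $dA$ is area measure. The matrix here is the Gram matrix of $\omega_1,\omega_2$ for the pairing $\frac i2\int\omega\wedge\bar\omega'$ on the curve, and its determinant is $\frac14\int_{J(\C)}|\omega_1\wedge\omega_2\wedge\bar\omega_1\wedge\bar\omega_2|$. Writing $c$ in place of $g_c$, the height of the Jacobian of $y^2=g_c(x)$ is therefore
\begin{equation}\label{height}
H_F(c)=\frac{H_\infty(c)}{n(c)},\qquad n(c)=\prod_pp^{e_p(c)}.
\end{equation}
The function $H_\infty$ is unchanged by translating $g$, and is multiplied by $t^2$ when $g$ is replaced by $t^5g(x/t)$ with $t>0$.

\begin{theorem}\label{main}
Let
\[ \mu_\infty=\Vol\{c\in\R^4\mid \Disc g_c\neq 0,\ H_\infty(c)\le1\},\qquad
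\mu_p=\int_{\substack{c\in\Z_p^4\\ c\text{ minimal at }p}}p^{7e_p(c)}\,dc, \]
where $\Z_p^4$ has measure $1$. The product $\kappa=\mu_\infty\prod_p\mu_p$ converges to a finite positive number, and there is a $\delta>0$ such that
\[ N(X):=\#\{c\in\cC\mid H_F(c)\le X\}=\kappa X^7+O(X^{7-\delta}). \]
The same formula counts the isomorphism classes of genus two curves over $\Q$ that have a rational Weierstrass point and satisfy $H_F\le X$.
\end{theorem}

\begin{cor}\label{stats}
Order $\cC$ by Faltings height. Then every subset of density zero for the naive height has density zero, and the average Mordell--Weil rank of the Jacobians is bounded.
\end{cor}

To see how far apart the two heights can be, take $g=x^5+bx^4+1$ with $b$ a large multiple of $25$. The naive height has order $b^2$. Restricting the integrals to the unit disc gives $H_\infty(g)\ll b$, and we will see that $n\ge1$, so $H_F\ll b$.

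Most of the proof consists of showing that such curves are rare. In Sections~\ref{local} and~\ref{shapes} we attach to each curve a \emph{shape}, which records how its roots cluster at every place and gives a lower bound for $H_F$. In Sections~\ref{three} and~\ref{cusps} we bound the number of quintics of each shape. The geometry of numbers handles mild clustering, a gap principle handles stronger clustering, and for the strongest clustering the field defined by the quintic has small discriminant. The ranges covered by the last two methods only just overlap. The remaining curves are counted by a sieve in Section~\ref{sieve}.

Implied constants are absolute, except that they may depend on $\epsilon$, an arbitrarily small positive number whose value can change from line to line. We take $X\ge2$.

\section{The local factors of the height}\label{local}

We first show that $e_p$ is determined by a congruence of controlled modulus.

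\begin{lemma}\label{congruence}
Let $g\in\Z_p[x]$ be a monic separable quintic and $k=v_p(\Disc g)$. Then $e_p(g)\ge0$, and $e_p(\tilde g)=e_p(g)$ for every monic quintic $\tilde g\equiv g \pmod{p^{2k+3}}$.
\end{lemma}

\begin{proof}
Let $\cW$ be the model over $\Z_p$ glued from $y^2=g(x)$ and $w^2=z^6g(1/z)$. It is smooth along $z=0$. It is normal, since its generic fibre is smooth and its special fibre is reduced. Let $\pi\colon\cX\to\cW$ be a resolution. As $\cX$ has a section, $H^1(\cX,\cO)$ is the Lie algebra of the N\'eron model \cite[8.4/1 and 9.5/4]{BLR}, and so it is dual to $\Omega_p$. Also $H^1(\cW,\cO)$ is dual to $\Z_p\omega_1+\Z_p\omega_2$. The exact sequence
\[ 0\to H^1(\cW,\cO)\to H^1(\cX,\cO)\to H^0(\cW,R^1\pi_*\cO)\to0 \]
shows that $e_p(g)$ is the length of $R^1\pi_*\cO$ over $\Z_p$. This is nonnegative and depends only on the completed local rings of $\cW$ at its singular points, all of which lie in the first chart.

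In the ring $\Z_p[x]/(g)$ the element $g'(x)$ divides $p^k$. So $\tilde g'(x)$ does too, while $p^{2k+3}$ divides $\tilde g(x)$. By Hensel's lemma $\tilde g$ has a root in this ring congruent to $x$ modulo $p^3$. That is, $\tilde g(\phi(x))=g(x)\psi(x)$ for some $\phi,\psi\in\Z_p[x]$ with $\phi\equiv x\pmod{p^3}$. Then $\psi\equiv1\pmod{p^3}$, so $\psi$ is the square of a unit in the $p$-adic completion of $\Z_p[x]$. The map $(x,y)\mapsto(\phi(x),\psi(x)^{1/2}y)$ is an isomorphism between the $p$-adic completions of the first charts for $g$ and $\tilde g$.
\end{proof}

Fix a place of $\Q$. For $2\le j\le5$, let $r_j$ be the least radius of a closed disc, in $\C$ or $\overline\Q_p$, that contains at least $j$ roots of $g$. At a prime $p$ we write $r_j=p^{-t_j}$. Under various hypotheses on the reduction, $\Omega_p$ has been described in terms of clusters of roots by Kausz \cite{Kau}, Kunzweiler \cite{Kun} and Muselli \cite{Mus}. We need only an inequality, but we need it for all $g$ and $p$, so we include a proof.

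\begin{lemma}\label{localbound}
Let $g$ be a monic separable quintic.
\begin{enumerate}
\item[(a)] If $g\in\Z_p[x]$, then $e_p(g)\le\lfloor(t_3+t_4+t_5)/2\rfloor+\lfloor t_5/2\rfloor+2v_p(2)$.
\item[(b)] If $g\in\Z[x]$, then $H_\infty(g)\gg(r_3r_4)^{1/2}r_5/\log(2+r_5)$, with the radii taken in $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_1\le\dots\le\ell_5$ be the distances from a point $x$ to the roots, so that $\ell_j\ge r_j$ for $j\geq 2$. Let $\theta$ be a root in a disc of radius $r_3$ containing three roots. Any two triples of roots meet, so $|x-\theta|\le\ell_3$ at a prime and $|x-\theta|\le3\ell_3$ in $\C$.

(a) Take a finite extension $L/\Q_p$ that contains the roots, contains elements $\lambda,\lambda'$ of valuations $(t_3+t_4+t_5)/2$ and $t_5/2$, and over which the curve has a regular semistable model $\cX$. On any component of the special fibre, choose a smooth point to which no Weierstrass point specializes. After an unramified extension, the completed local ring there is $\cO_L[[z]]$. For each root $\theta_i$, the function $x-\theta_i$ is a constant times a unit of this ring. Hence $|dx/dz|\le\ell_1$ on the disc $|z|<1$, and
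\[ \Big|\frac1y\frac{dx}{dz}\Big|\le(\ell_3\ell_4\ell_5)^{-1/2}\le|\lambda|^{-1},\qquad
\Big|\frac{x-\theta}y\frac{dx}{dz}\Big|\le\ell_5^{-1/2}\le|\lambda'|^{-1}. \]
So $2\lambda\omega_1$ and $2\lambda'(\omega_2-\theta\omega_1)$ have no pole along any component, and they are N\'eron differentials over $\cO_L$. By the N\'eron mapping property they lie in $\Omega_p\otimes\cO_L$. Write $\Omega_p\cap\Q_p\omega_1=p^{e}\Z_p\omega_1$, and let $p^{e'}\Z_p$ be the projection of $\Omega_p$ to the $\omega_2$-coordinate. Then $e_p(g)=e+e'$, and we have shown that the integers $e,e'$ satisfy $e\le v_p(2\lambda)$ and $e'\le v_p(2\lambda')$.

(b) Put $\mathcal L=1+\log(r_5/r_2)$. The integral of $(\ell_1\ell_2)^{-1}$ over $\{\ell_1\le r_5\}$ is $O(\mathcal L)$. On the complement we use $|g|^{-1}\le\ell_1^{-5}$ and $|x-\theta|^2|g|^{-1}\le9\ell_1^{-3}$. This gives
\[ \int_\C\frac{dA}{|g|}\ll\frac{\mathcal L}{r_3r_4r_5},\qquad \int_\C\frac{|x-\theta|^2}{|g|}\,dA\ll\frac{\mathcal L}{r_5}. \]
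By Hadamard's inequality, $H_\infty(g)^{-2}$ is at most the product of these integrals. Finally $1\le|\Disc g|\ll r_2^2r_5^{18}$, so $\mathcal L\ll\log(2+r_5)$.
\end{proof}

Call a prime $p$ \emph{special} for $g$ if $p\le5$ or $g$ has a root of multiplicity at least three modulo $p$. If $p$ is not special for $g_c$, then $c$ is minimal at $p$, and $e_p(c)=0$ by the two lemmas.

\section{The shape of a quintic}\label{shapes}

The $p$-adic distances between roots need not be integral powers of $p$, so we begin by rounding them in a way that respects factorization. Let $F\in\Z_p[x]$ be monic of degree $m$, and let $b\in\Z_p$. For an integer $t\ge0$, put
\[ w_F(t)=\sum_{F(\theta)=0}\min\big(t,v_p(\theta-b)\big). \]
This is an integer, being the least valuation of a coefficient of $F(b+p^tx)$. The differences $w_F(t)-w_F(t-1)$ lie between $0$ and $m$ and do not increase with $t$. So there are unique $k_1\ge\dots\ge k_m$ in $\Z_{\ge0}\cup\{\infty\}$ with $w_F(t)=\sum_i\min(t,k_i)$ for all such $t$. We call them the \emph{depths} of $F$ at $b$, and we call the numbers $\min(t,k_i)$ the depths \emph{truncated at $t$}. The latter depend only on $b$ modulo $p^t$. The depths of a product are those of its factors taken together. Since $w_F(t)-w_F(t-1)$ is the number of $k_i\ge t$, for $t\ge1$ we have:
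\begin{enumerate}
\item[(D1)] if $j$ roots satisfy $v_p(\theta-b)\ge t$, then $k_j\ge t$;
\item[(D2)] if $k_1\ge t$, then some root satisfies $v_p(\theta-b)>t-1$.
\end{enumerate}

A \emph{shape} is a tuple $s=(a,u,R_3,R_4,R_5)$, where $a,u$ are positive integers and $R_3\le R_4\le R_5$ lie in $2^{\Z}$. We attach to it the numbers
\[ q=au^2,\qquad T=\frac{auR_5}{(R_3R_4)^{1/2}},\qquad U=u\Big(\frac{R_4}{R_3}\Big)^{1/2},\qquad h=\frac{R_5^2}{T}. \]
Note that $1\le U\le T$ and $au\le T$. The number $h$ will stand in for the Faltings height, and $T$ measures how far into the cusps the shape lies. For each place $v$ of $\Q$, define
\[ (\rho_{3,v},\rho_{4,v},\rho_{5,v})=\begin{cases}(|q|_p,|a|_p,1)&\text{if }v=p,\\(R_3,R_4,R_5)&\text{if }v=\infty.\end{cases} \]

A \emph{profile} $\sigma$ of degree $m$ is a choice, for each $v$, of $m$ members $\sigma_{1,v}\ge\dots\ge\sigma_{m,v}$ of the multiset $\{\rho_{3,v},\rho_{3,v},\rho_{3,v},\rho_{4,v},\rho_{5,v}\}$. A shape has $O(q^\epsilon)$ profiles. Only one has degree five, and we call it the \emph{full} profile. A monic separable $F\in\Z[x]$ of degree $m$ \emph{has profile $\sigma$ at $\xi\in\R$} if
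\begin{enumerate}
\item[(i)] for each $p$, its depths at $0$ truncated at $v_p(q)$ are the numbers $-\log_p\sigma_{i,p}$, and
\item[(ii)] its complex roots can be ordered so that $\sigma_{i,\infty}\le\max(|\theta_i-\xi|,R_3)\le16\sigma_{i,\infty}$.
\end{enumerate}
In that case $F(x-q)$ has profile $\sigma$ at $\xi+q$. If $F$ is a product of monic integer polynomials, then these have profiles at $\xi$ which partition $\sigma$ at each place.

By the \emph{class} of $F$ we mean the set of its translates by integers. We say that a quintic, or its class, \emph{has shape $s$} if some member of the class has the full profile at every point of some interval of length $R_3$.

\begin{lemma}\label{attach}
For each $c\in\cC$ there are a monic quintic $g\in\Z[x]$, having some shape $s$, and a product $d=d_1d_2$ of positive integers, such that $g_c$ is a translate of $d^5g(x/d)$,
\[ \|c\|\ll dR_5,\qquad d_1h\ll H_F(c)\log(2+R_5), \]
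and $d_2$ divides $5$ times the product of the special primes of $g$.
\end{lemma}

\begin{proof}
Starting from $g_c$, replace a quintic $g$ by $p^{-5}g(b+px)$, with $p$ prime and $b\in\Z$, for as long as this can be done within $\Z[x]$. The discriminant decreases in absolute value, so the process stops. This defines $g$ and $d$, and the depths of $g$ satisfy $k_5=0$ for every $p$ and $b$. Below, $r_j$ and $t_j$ refer to $g$.

We construct $a$ and $u$ one prime at a time, so that
\begin{equation}\label{au}
\lfloor(t_3+t_4+t_5)/2\rfloor\le v_p(au)\quad\text{for }p>5,
\end{equation}
and so that the same holds up to $O(1)$ for $p\le5$. If $t_3=0$, we take $v_p(a)=v_p(u)=0$. Otherwise, consider the disc of radius $r_3$ containing at least three roots. It is unique, so the mean of the roots in it lies in $\Q_p$.

Suppose that $p>5$, and let $b\in\Z_p$ be this mean. It lies in the disc, so the three smallest values of $v_p(\theta-b)$ are $t_3\ge t_4\ge t_5$. By (D1), $t_5<1$. Let $e$ be the left side of \eqref{au}. We claim that the depths at $b$ satisfy $k_3+k_4\ge2e$. Since $w_g(t)\le2t+k_3+k_4$, it is enough to find an integer $t\geq 0$ with $w_g(t)\ge2t+2e$. If $t_4\ge e$, take $t=e$. If $t_3\le e$, then $t=e$ also works, because
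\[ w_g(e)\ge3t_3+t_4+t_5\ge2(t_3+t_4+t_5)-t_5>4e-1. \]
If $t_3>e>t_4$, the two roots farthest from $b$ form a Galois-stable set, so $t_4+t_5$ is an integer. Then $t=\lfloor t_3\rfloor$ gives $w_g(t)-2t=\lfloor t_3+t_4+t_5\rfloor\ge2e$. This proves the claim.

If $p\le5$, let $b$ be the mean when $t_3\ge2$, and $b=0$ otherwise. Then $b\in\Z_p$, and for $j=3,4,5$ at least $j$ roots have $v_p(\theta-b)\ge t_j-2$. By (D1), $k_3+k_4\ge t_3+t_4+t_5-9$.

In both cases put $e'=\lfloor(k_3+k_4)/2\rfloor$, which is finite as $g$ is separable, and set
\[ v_p(a)=\min(e',k_4),\qquad v_p(u)=e'-v_p(a). \]
This gives \eqref{au} and its analogue for $p\le5$. Either $v_p(q)=v_p(a)\le k_4$, or $v_p(a)=k_4<v_p(q)\le k_3$. So the depths truncated at $v_p(q)$ are $v_p(q),v_p(q),v_p(q),v_p(a),0$. By the Chinese remainder theorem, an integer translate of $g$ satisfies (i) for the full profile. We replace $g$ by this translate.

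At infinity, choose $R_j\le r_j<2R_j$. Let $\theta$ be a root in a disc of radius $r_3$ containing three roots. This disc meets its complex conjugate, so $|\theta-\operatorname{Re}\theta|\le2r_3$. If $|\xi-\operatorname{Re}\theta|\le R_3$, then for $j=3,4,5$ the $j$th smallest distance from $\xi$ to a root lies between $r_j$ and $7r_j$. So (ii) holds and $g$ has shape $s$. The roots of $g_c$ sum to zero, so $\|c\|\ll dR_5$.

For the same reason, five times any root of $g_c$ is a sum of differences of roots. Since $c$ is minimal, it follows that $t_5+v_p(d)<2+v_p(5)$. Let $d_1$ be the product of the primes dividing $d$ that are not special for $g$. Then $d_2=d/d_1$ is as stated. Lemma~\ref{localbound}(a) gives
\[ e_p(c)\le\lfloor(t_3+t_4+t_5+3v_p(d))/2\rfloor\quad\text{for }p>5, \]
and the same up to $O(1)$ for $p\le5$. For $p>5$ the right side is at most $v_p(au)+2v_p(d)$, and it equals $1$ if $p\mid d_1$. Hence $n(c)\ll aud^2/d_1$. As $H_\infty(c)=d^2H_\infty(g)$, the bound for $d_1h$ follows from \eqref{height} and Lemma~\ref{localbound}(b).
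\end{proof}

\section{Counting polynomials of a fixed profile}\label{three}

Fix a shape $s$ that belongs to at least one quintic. For profiles $\sigma$ and $\sigma'$, define
\[ P_\sigma=\prod_v\prod_i\sigma_{i,v},\qquad
\Delta_\sigma=\prod_v\prod_{i<j}\max(\sigma_{i,v},\sigma_{j,v}),\qquad
Q(\sigma,\sigma')=\prod_v\prod_{i,j}\max(\sigma_{i,v},\sigma'_{j,v}). \]
We put $Z_\sigma=Q(\sigma,\sigma)=\Delta_\sigma^2P_\sigma$, and we omit the subscript for the full profile. The products $\rho_j=\prod_v\rho_{j,v}$ are
\[ \rho_5=(hT)^{1/2},\qquad\rho_4=\rho_5U/T,\qquad\rho_3=\rho_5/(TU). \]
Since $\Delta=\rho_3^3\rho_4^3\rho_5^4$ and $P=\rho_3^3\rho_4\rho_5$, we have
\begin{equation}\label{values}
\Delta=\frac{h^5}{T},\qquad P=\frac{h^{5/2}}{T^{3/2}U^2},\qquad \beta:=\frac q{R_3}=\frac1{\rho_3}=\frac{T^{1/2}U}{h^{1/2}}.
\end{equation}

Given $\xi\in\R$, put $\xi_\infty=\xi$ and $\xi_p=0$. The symbols $\ll_v$ and $\asymp_v$ mean $\le$ and $=$ at a prime, and $\ll$ and $\asymp$ at infinity. For a profile $\sigma$ of degree $m$, let $B_{k,v}=\sigma_{1,v}\cdots\sigma_{k,v}$, with $B_{0,v}=1$, and let $q_k$ be the integer $\prod_pB_{k,p}^{-1}$. Note that $\Delta_\sigma=\prod_v\prod_{k<m}B_{k,v}$. For a polynomial $E=\sum_{k=0}^mE_k(x-\xi_v)^{m-k}$, define
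\[ \|E\|_v=\max_k|E_k|_v/B_{k,v}. \]

Suppose that $F$ has profile $\sigma$ at $\xi$. By definition,
\begin{equation}\label{mass}
\prod_{F(\theta)=0}\max(|\theta-\xi_v|_v,R)\asymp_v\prod_i\max(\sigma_{i,v},R)\qquad\text{for }R\in\{\rho_{3,v},\rho_{4,v},\rho_{5,v}\}.
\end{equation}
Also $\|F\|_v\ll_v1$. This is clear at infinity. At a prime it follows from \eqref{mass} with $R=\sigma_{k,v}$, since the left side is the Gauss norm of $F$ on the disc of radius $R$.

Any $E$ as above satisfies $|E(z)|_v\ll_v\|E\|_v\prod_i\max(|z-\xi_v|_v,\sigma_{i,v})$. So if $G$ has profile $\sigma'$ at $\xi$, then \eqref{mass} for $G$ gives
\begin{equation}\label{res}
\prod_{G(\theta)=0}|E(\theta)|_v\ll_v\|E\|_v^{\deg G}\prod_{i,j}\max(\sigma_{i,v},\sigma'_{j,v}).
\end{equation}
Taking $E=F$ and using the product formula, we get
\begin{equation}\label{Qbig}
Q(\sigma,\sigma')\gg1\quad\text{if $F$ and $G$ are coprime.}
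\end{equation}

Next write $F=\sum_jf_j(x-\xi_v)^{m-j}$, and for $1\le k\le m$ put $F_{k,v}=\sum_{j<k}f_j(x-\xi_v)^{k-1-j}$. Each root $\theta$ of $F$ satisfies
\begin{equation}\label{partial}
|F_{k,v}(\theta)|_v\ll_v\frac{B_{k,v}}{\max(|\theta-\xi_v|_v,\sigma_{k,v})}.
\end{equation}
If $|\theta-\xi_v|_v\le\sigma_{k,v}$, this follows term by term from $|f_j|_v\ll_vB_{j,v}$. Otherwise it follows in the same way from $F_{k,v}(\theta)=-\sum_{j\ge k}f_j(\theta-\xi_v)^{k-1-j}$. The next lemma applies \eqref{partial} to the elements that Birch and Merriman \cite{BM} use to attach an order to a binary form.

\begin{lemma}\label{disc}
Suppose that $F$ has profile $\sigma$ at $\xi$, and let $K=\Q[x]/(F)$. Then
\[ \Disc F=(q_1\cdots q_{m-1})^2I^2\Disc K \]
for a positive integer $I$ with $I^2|\Disc K|\ll\Delta_\sigma^2$. In particular $\Delta_\sigma\gg1$.
\end{lemma}

\begin{proof}
The polynomial $F_k=F_{k,p}$ does not depend on the prime $p$. Let $\theta$ be the image of $x$ in $K$. By \eqref{partial}, the elements $\theta F_k(\theta)/q_k$ with $1\le k<m$ are integral. Together with $1$ they span a lattice of discriminant $\Disc F/(q_1\cdots q_{m-1})^2$, and we let $I$ be its index in the maximal order. The bound follows from $|\Disc F|\ll\prod_{k<m}B_{k,\infty}^2$.
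\end{proof}

As in genus one \cite{Hor}, the integrality of a discriminant now cuts off the cusps. The lemma gives $\Delta\gg1$, and hence
\begin{equation}\label{cutoff}
h\gg1,\qquad T\ll h^5,\qquad R_5\ll h^3,\qquad q\ll h^{10}.
\end{equation}
This still leaves a long range for $T$, which we cover with three estimates. The first is an inequality of Clifford type (compare \cite{Gro}).

\begin{lemma}\label{clifford}
For any $\xi$, the number of irreducible polynomials with profile $\sigma$ at $\xi$ is
\[ \ll1+\Delta_\sigma P_\sigma^{1/2}+\Delta_\sigma P_\sigma,\qquad\text{and also}\qquad\ll\Delta_\sigma\max(1,P_\sigma). \]
\end{lemma}

\begin{proof}
Suppose that $F$ is one such polynomial. Any other differs from $F$ by an element $E$ of the lattice $\Lambda=\bigoplus_{k=1}^m\Z q_kx^{m-k}$ with $\|E\|_\infty\ll1$. Let $\lambda_1\le\dots\le\lambda_m$ be the successive minima of $\Lambda$ for this norm. The number of such $E$ is
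\[ \ll\max_{0\le j\le m}(\lambda_1\cdots\lambda_j)^{-1}, \]
and Minkowski's second theorem gives $(\lambda_1\cdots\lambda_m)^{-1}\asymp\Delta_\sigma P_\sigma$.

A nonzero $E\in\Lambda$ is coprime to $F$ and has $\|E\|_p\le1$ for all $p$. By \eqref{res} with $G=F$, we have $\|E\|_\infty^mZ_\sigma\gg1$. Thus $\lambda_1\gg Z_\sigma^{-1/m}$.

Now let $\phi$ be a nonzero element of the dual lattice, and write $\|\phi\|_v$ for its dual norms, so that $\|\phi\|_p\le1$. In the field $K=\Q(\theta)$ generated by a root of $F$ there is a $\gamma\ne0$ with $\phi(E)=\Tr(\gamma E(\theta)/F'(\theta))$. We have
\[ \frac{F(x)}{x-\theta}=\sum_{k=1}^mF_{k,v}(\theta)(x-\xi_v)^{m-k}, \]
so Euler's formula for the dual of a power basis gives
\[ \gamma=\sum_{k=1}^m\phi\big((x-\xi_v)^{m-k}\big)F_{k,v}(\theta)\qquad\text{in }K\otimes\Q_v. \]
The $k$th coefficient has absolute value at most $\|\phi\|_v/B_{k,v}$. By \eqref{partial}, in every embedding above $v$ we have $|\gamma|_v\ll_v\|\phi\|_v/\max(|\theta-\xi_v|_v,\sigma_{m,v})$. By \eqref{mass}, $|N_{K/\Q}\gamma|_v\ll_v\|\phi\|_v^m/B_{m,v}$. The product formula now gives $\|\phi\|_\infty\gg P_\sigma^{1/m}$, and Mahler's transference theorem gives $\lambda_m\ll P_\sigma^{-1/m}$.

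We conclude that
\[ (\lambda_1\cdots\lambda_j)^{-1}\ll\min\big(Z_\sigma^{j/m},\ \Delta_\sigma P_\sigma^{j/m}\big). \]
For the first assertion, use the first bound when $j\le m/2$ and the second when $j>m/2$. For the second assertion, use the second bound for all $j$.
\end{proof}

When $Z$ is small, the term $1$ in Lemma~\ref{clifford} is wasteful, because most $\xi$ carry no polynomial at all.

\begin{lemma}\label{gap}
If $Z$ is less than a suitable absolute constant, then the number of classes of irreducible quintics of shape $s$ is $O(\beta Z^{1/25})$.
\end{lemma}

\begin{proof}
Suppose that distinct irreducible $g$ and $\tilde g$ have the full profile $\sigma$ at $\xi$ and $\tilde\xi$. Their complex roots satisfy
\[ |\theta_i-\tilde\theta_j|\ll\big(1+|\xi-\tilde\xi|/R_3\big)\max(\sigma_{i,\infty},\sigma_{j,\infty}). \]
Their resultant is nonzero, and \eqref{res} bounds it at the primes. Therefore $(1+|\xi-\tilde\xi|/R_3)^{25}Z\gg1$. For small $Z$ this gives $|\xi-\tilde\xi|\gg R_3Z^{-1/25}$.

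Choose one pair $(g,\xi)$ for each class, and take all of its translates by $q\Z$. The resulting real numbers form a set of period $q$, with gaps $\gg R_3Z^{-1/25}$, having one point in each period for each class.
\end{proof}

The third estimate counts the algebra $\Q[x]/(F)$ first. It relies on two known results.
\begin{itemize}
\item There are $O(Y)$ number fields of degree at most five with $|\Disc|\le Y$, by Davenport and Heilbronn \cite{DH} and Bhargava \cite{Bh4,Bh5}. Taking products, there are $O(Y^{1+\epsilon})$ \'etale $\Q$-algebras of degree at most five with $|\Disc|\le Y$.
\item If $S$ is a finite set of places of a number field $L$ containing the infinite ones, then $x+y=1$ has at most $3\cdot7^{[L:\Q]+2\#S}$ solutions in $S$-units, by Evertse \cite{Eve}.
\end{itemize}
The use of unit equations to count polynomials of given discriminant follows Evertse and Gy\H ory \cite{EG}. Let $N_\sigma(\xi)$ be the number of all polynomials, irreducible or not, with profile $\sigma$ at $\xi$.

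\begin{lemma}\label{fields}
For a profile $\sigma$ of degree $m$,
\[ \frac1{R_3}\int_0^qN_\sigma(\xi)\,d\xi\ll\begin{cases}h^\epsilon\Delta_\sigma^2&\text{if }m\ge3,\\ h^\epsilon\beta\Delta_\sigma P_\sigma&\text{if }m\le2.\end{cases} \]
\end{lemma}

\begin{proof}
We first show that the polynomials $F$ that occur lie in $O(h^\epsilon\Delta_\sigma^2)$ classes. This is clear for $m=1$, so let $m\ge2$. By \eqref{cutoff}, both $\Delta_\sigma$ and $|\Disc F|$ are $O(h^{60})$. By Lemma~\ref{disc} there are $O(h^\epsilon\Delta_\sigma^2)$ choices for $(K,I)$. Such a choice determines $\Disc F$ and the splitting field $L$ of $F$. Let $S$ consist of the infinite places of $L$ and those dividing $\Disc F$. The differences of the roots are $S$-units, and
\[ \frac{\theta_1-\theta_j}{\theta_1-\theta_2}+\frac{\theta_j-\theta_2}{\theta_1-\theta_2}=1\qquad(3\le j\le m). \]
So there are $O(h^\epsilon)$ choices for these ratios. The ratios and $\Disc F$ determine $(\theta_1-\theta_2)^{m(m-1)}$, which leaves $O(1)$ choices for the differences. The differences determine the class of $F$, since a translation between two monic integer polynomials is both rational and integral.

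Now fix $F$. If $F(x+b)$ satisfies (i), then (D2) confines $b$ to at most five residue classes modulo $\sigma_{m,p}^{-1}$, for each $p\mid q$. This leaves $O(h^\epsilon q\prod_p\sigma_{m,p})$ classes of $b$ modulo $q$. Each of these contributes $O(\sigma_{m,\infty})$ to the integral, since by (ii) the point $\xi$ is within $16\sigma_{m,\infty}$ of a root. The expression in the lemma is therefore
\[ \ll h^\epsilon\Delta_\sigma^2\,\beta\prod_v\sigma_{m,v}. \]
If $m\ge3$, then $\sigma_{m,v}=\rho_{3,v}$ for all $v$, and the product is $1/\beta$. If $m\le2$, it is $P_\sigma/\Delta_\sigma$.
\end{proof}

\section{Bounding the number of curves in the cusps}\label{cusps}

Let $\cN(s)$ be the number of classes of quintics of shape $s$.

\begin{prop}\label{pershape}
For every shape $s$,
\[ T\,\cN(s)\ll h^{\epsilon}\Big(\frac{h^7}T+h^{7-2/41}\Big). \]
\end{prop}

\begin{proof}
We may assume that $\cN(s)\ne0$, so that \eqref{cutoff} holds. Each class of shape $s$ contributes at least $1$ to the average
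\begin{equation}\label{average}
\frac1{R_3}\int_0^q\#\{g\mid g\text{ has the full profile at }\xi\}\,d\xi,
\end{equation}
as one sees by translating a suitable member by $q\Z$. So Lemma~\ref{fields} gives $T\cN(s)\ll h^\epsilon T\Delta^2=h^{10+\epsilon}/T$. This proves the proposition when $T\ge h^{125/41}$. Assume from now on that $T\le h^{125/41}$. A quintic is irreducible, or a linear polynomial times an irreducible quartic, or a cubic times a quadratic. We treat these cases in turn.

\medskip
\emph{Irreducible quintics.} We use Lemma~\ref{gap} if $Z$ is small, and otherwise insert Lemma~\ref{clifford} into \eqref{average}. The number of classes is $\ll\beta(Z^{1/25}+Z^{1/2}+\Delta P)$. By \eqref{values},
\begin{equation}\label{threeterms}
T\beta Z^{1/25}=T^{34/25}U^{23/25},\qquad T\beta Z^{1/2}=\frac{h^{23/4}}{T^{1/4}},\qquad T\beta\Delta P=\frac{h^7}{TU}.
\end{equation}
The first quantity is at most $T^{57/25}\le h^{285/41}=h^{7-2/41}$, and the other two are also acceptable.

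\medskip
In the remaining cases we fix the profiles of all the irreducible factors in \eqref{average}. There are $O(h^\epsilon)$ choices, and we need only consider those that occur for some $g$ and $\xi$. The lower bounds in \eqref{Qbig} and Lemma~\ref{disc} then apply to all factors. If $g=FG$, where $F$ and $G$ have profiles $\sigma$ and $\sigma'$, we write $Q=Q(\sigma,\sigma')$, so that
\[ \Delta=\Delta_\sigma\Delta_{\sigma'}Q,\qquad P=P_\sigma P_{\sigma'}. \]
If $R$ is one of the five radii of the full profile at $v$, then the product of $\max(R,R')$ over the other four radii $R'$ is at least $R^2\rho_{4,v}\rho_{5,v}$. Multiplying over the radii in $\sigma$ and over $v$, and using $\rho_4\rho_5=hU$, we find that
\begin{equation}\label{factor}
P_\sigma^2(hU)^{\deg F}\le\Delta_\sigma^2Q.
\end{equation}

\medskip
\emph{$F$ linear and $G$ an irreducible quartic.} Apply Lemma~\ref{clifford} to $G$ for each $\xi$, and then Lemma~\ref{fields} to $F$. With $A=T\beta P_\sigma$, the contribution to $T\cN(s)$ is
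\[ \ll h^\epsilon A\big(1+\Delta_{\sigma'}P_{\sigma'}^{1/2}+\Delta_{\sigma'}P_{\sigma'}\big). \]
Here $\Delta_\sigma=1$, so \eqref{values} and \eqref{factor} give
\[ A\le T^2Q^{1/2}/h=(hT)^{3/2}\Delta_{\sigma'}^{-1/2}. \]
Since $1\ll\Delta_{\sigma'}\ll\Delta$, it follows that $A\ll h^{249/41}$ and $A\Delta_{\sigma'}\ll h^4T$. By \eqref{threeterms}, we also have $A\Delta_{\sigma'}P_{\sigma'}=T\beta\Delta P/Q\ll h^7/T$. The middle term $A\Delta_{\sigma'}P_{\sigma'}^{1/2}$ is the geometric mean of the last two quantities, so it is $O(h^{11/2})$. All three terms are acceptable.

\medskip
\emph{$F$ quadratic and $G$ cubic.} Here $F$ and $G$ may be reducible. Let $\tau$ be the profile of an irreducible factor of $G$. Then $Q(\sigma,\tau)\ge P_\tau^2$ by definition, and $Q(\sigma,\tau)\gg1$ by \eqref{Qbig}. So the second bound in Lemma~\ref{clifford} leaves $O(\Delta_\tau Q(\sigma,\tau)^{1/2})$ choices for this factor at each $\xi$. By \eqref{Qbig}, the product of the $\Delta_\tau$ is $O(\Delta_{\sigma'})$. Hence there are $O(\Delta_{\sigma'}Q^{1/2})$ choices for $G$ at each $\xi$. In the same way, there are $O(\Delta_\sigma Q^{1/3})$ choices for $F$ at each $\xi$.

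We can now apply Lemma~\ref{fields} to either factor. Applied to $G$, it bounds the contribution to $T\cN(s)$ by $O(h^\epsilon)$ times
\[ T\Delta_{\sigma'}^2\cdot\Delta_\sigma Q^{1/3}\ll T\Delta\Delta_{\sigma'}=h^5\Delta_{\sigma'}. \]
Applied to $F$, it gives $O(h^\epsilon)$ times
\[ T\beta\Delta_\sigma P_\sigma\cdot\Delta_{\sigma'}Q^{1/2}\le\frac{T\beta\Delta\Delta_\sigma}{hU}=h^{7/2}T^{1/2}\Delta_\sigma\ll h^6\Delta_\sigma, \]
by \eqref{factor}. Checking the four ways of splitting the radii at a place into a pair and a triple shows that
\[ \Delta_\sigma\Delta_{\sigma'}\le\rho_3\rho_4\rho_5^2=h^2. \]
So the smaller of our two bounds is $O(h^{13/2+\epsilon})$, which is acceptable.
\end{proof}

To pass from shapes back to curves we need an estimate in the spirit of Ekedahl's sieve \cite{Eke}. When $\Disc g_c\ne0$, define
\[ D(c)=\prod_{p\text{ special for }g_c}p^{v_p(30\Disc g_c)}. \]
Every special prime divides $D(c)$.

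\begin{lemma}\label{ekedahl}
For $S,M\ge1$, the number of $c\in\Z^4$ with $\|c\|\le S$, $\Disc g_c\ne0$ and $D(c)\ge M$ is $O(S^{14+\epsilon}M^{-1/4}+S^{10})$.
\end{lemma}

\begin{proof}
The resultant $\mathcal R$ of $g_c'$ and $g_c''$ does not involve $c_5$, and is cubic in $c_4$ with constant leading coefficient. So it vanishes for $O(S^{10})$ values of $c$. Fix one of the $O(S^9)$ triples $(c_2,c_3,c_4)$ with $\mathcal R\ne0$. The integer $D(c)$ is $O(S^{20})$ and all of its prime factors divide $30\mathcal R$, so it takes $O(S^\epsilon)$ values. Fix one such value $D\ge M$.

Write $\Disc g_c=5^5\prod_{j=1}^4(c_5-\gamma_j)$, where the $\gamma_j$ are fixed algebraic numbers. For each $p\mid D$, there is a $j$ with $4v_p(c_5-\gamma_j)\ge v_p(D)-v_p(30\cdot5^5)$. This places $c_5$ in one of $O(S^\epsilon)$ residue classes modulo an integer $\gg D^{1/4}$, which leaves $O(S^\epsilon(S^5M^{-1/4}+1))$ choices.
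\end{proof}

\begin{prop}\label{tail}
If $c\in\cC$ and $H_F(c)\le X$, then $\|c\|\le X^{O(1)}$. For $1\le V\le X^{1/3}$,
\[ \#\{c\in\cC\mid H_F(c)\le X,\ \|c\|^2>XV\}\ll X^{7+\epsilon}V^{-1/75}. \]
\end{prop}

\begin{proof}
Attach $g,s,d_1,d_2$ to $c$ as in Lemma~\ref{attach}. Then $c$ is determined by $d_1$, $d_2$ and the class of $g$. By that lemma and \eqref{cutoff}, we have $d_1h\ll X\log X$. Since $d_2$ divides $150\Disc g$, it is at most $X^{O(1)}$, and there are $O(X^\epsilon)$ choices for it once $g$ is given. The first assertion follows from $\|c\|\ll d_1d_2R_5$.

By \eqref{cutoff}, the shapes that occur have $a,u\le X^{O(1)}$, and each $R_j$ takes $O(\log X)$ values. As $T\ge au$, the sum of $1/T$ over these shapes is $O(X^\epsilon)$. Let $1\le W\le X^{1/100}$. By Proposition~\ref{pershape}, the number of $c$ with a given $d_1$ and with $T\ge W$ is
\[ \ll X^{7+\epsilon}d_1^{-6}W^{-1}. \]
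The case $W=1$ shows that $N(X)\ll X^{7+\epsilon}$. Using that case for large $d_1$, we also see that $O(X^{7+\epsilon}/W)$ of our $c$ have $T\ge W$ or $d_1\ge W$.

The others have $R_5^2=hT\ll XW\log X$. The polynomial $5^5g(x/5)$ has an integer translate $g_{c'}$ with $\|c'\|\ll R_5$. The vector $c'$ determines the class of $g$, and $g_{c'}$ has the same special primes as $g$, so $D(c')\ge d_2/5$. By Lemma~\ref{ekedahl}, the number of these $c$ with $d_2\ge W^{36}$ is
\[ \ll X^\epsilon W\big((XW)^7W^{-9}+(XW)^5\big)\ll X^{7+\epsilon}/W. \]
Every remaining $c$ has $\|c\|^2\le CXW^{75}\log X$ for an absolute constant $C\geq 2$. Now take $W=(V/(C\log X))^{1/75}$. If this is less than $1$, the bound $N(X)\ll X^{7+\epsilon}$ is already enough.
\end{proof}

\section{Counting lattice points away from the cusps}\label{sieve}

For $V\ge2$, let
\[ N(X,V)=\#\{c\in\cC\mid H_F(c)\le X,\ \|c\|^2\le XV,\ D(c)\le V^{32}\}. \]
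By Proposition~\ref{tail} and Lemma~\ref{ekedahl},
\begin{equation}\label{difference}
0\le N(X)-N(X,V)\ll X^{7+\epsilon}V^{-1/75}\qquad\text{for }2\le V\le X^{1/3}.
\end{equation}

A prime $p>5$ is special for $g_c$ exactly when $g_c\equiv(x-b)^3(x^2+3bx+b')\pmod p$ for some $b,b'\in\mathbb F_p$. This condition has density $p^{-2}$. So almost every $c\in\widehat\Z^4=\prod_p\Z_p^4$ has finitely many special primes, and $D(c)$ and $n(c)$ are defined almost everywhere. Put
\[ \kappa(V)=\int_{\substack{c\in\widehat\Z^4\text{ minimal}\\ D(c)\le V^{32}}}\Vol\{z\in\R^4\mid H_\infty(z)\le n(c),\ \|z\|^2\le V\}\,dc. \]

\begin{prop}\label{bulk}
There is an absolute constant $C_0\geq 1$ such that, for $2\le V\le X^{1/3}$,
\[ N(X,V)=\kappa(V)X^7+O(V^{C_0}X^{7-1/50}). \]
\end{prop}

\begin{proof}
For $n\ge1$, consider the region
\[ \mathcal A_n=\{z\in\R^4\mid\Disc g_z\ne0,\ H_\infty(z)\le Xn,\ \|z\|^2\le XV\}. \]
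By homogeneity, its volume is $X^7$ times the volume for $X=1$. The function $H_\infty$ is built from integrals of semialgebraic functions depending on parameters. By Comte, Lion and Rolin \cite{CLR}, such integrals are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. In a definable family of bounded sets, the number of integer points differs from the volume by at most a constant times the sum of the volumes of the projections to proper coordinate subspaces, where the zero subspace counts as $1$ \cite[Theorem~1.3]{BW}. We apply this to the translates and dilates of the regions $\mathcal A_n$. Each residue class modulo an integer $M\ge1$ contains
\begin{equation}\label{lattice}
M^{-4}\Vol(\mathcal A_n)+O\big((XV)^6\big)
\end{equation}
points of $\mathcal A_n$.

Fix a multiple $D\le V^{32}$ of $30$. Consider the condition that every $p\mid D$ is special for $g_c$, that $v_p(30\Disc g_c)=v_p(D)$ for these $p$, and that $c$ is minimal at them. It depends only on $c$ modulo $D^{10}$. By Lemma~\ref{congruence}, the number $n=\prod_{p\mid D}p^{e_p(c)}$ is constant on each residue class satisfying the condition. A vector $c\in\Z^4$ lies in $\cC$ and has $D(c)=D$ exactly when it is in one of these classes and no other prime is special. In that case $n(c)=n$.

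For each such class, we count the points of $\mathcal A_n$ with no other special prime by M\"obius inversion. The sum runs over squarefree $k$ coprime to $D$, and its $k$th term counts the points for which every $p\mid k$ is special.

Any $c$ that occurs in a term with $k>X^{1/10}$ has $D(c)>X^{1/10}$, and it occurs for $O(X^\epsilon)$ pairs $(D,k)$. By Lemma~\ref{ekedahl}, these terms contribute $O(V^7X^{7-1/40+\epsilon})$ in all.

For $k\le X^{1/10}$ we use \eqref{lattice} with $M=D^{10}k$. Summing over $D$, $k$ and at most $M^4$ residue classes gives a total error of $V^{O(1)}X^{13/2}$. The main term for one class modulo $D^{10}$ is
\[ D^{-40}\Vol(\mathcal A_n)\sum_{\substack{k\le X^{1/10}\\(k,D)=1}}\frac{\mu(k)}{k^2}
=D^{-40}\Vol(\mathcal A_n)\Big(\prod_{p\nmid D}(1-p^{-2})+O(X^{-1/10})\Big). \]
Here $D^{-40}\prod_{p\nmid D}(1-p^{-2})$ is the measure of the set of $c\in\widehat\Z^4$ that lie in the class and have no other special prime. Summing over the classes and over $D$ completes the proof.
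\end{proof}

\section{Proofs of Theorem~\ref{main} and its corollary}

Let $C_1=50(C_0+1)$ and $X=V^{C_1}$. We apply \eqref{difference} and Proposition~\ref{bulk}, first to $V$ and then to $2V$, with $\epsilon$ small. This gives
\[ X^{-7}N(X)=\kappa(V)+O(V^{-1/80})=\kappa(2V)+O(V^{-1/80}). \]
So $\kappa(2V)-\kappa(V)\ll V^{-1/80}$ for all $V\ge2$. The nondecreasing function $\kappa(V)$ therefore has a finite limit $\kappa$, with $\kappa-\kappa(V)\ll V^{-1/80}$. Hence
\[ N(X)=\kappa X^7+O(X^{7-\delta}),\qquad\delta=\frac1{80C_1}. \]

It remains to identify $\kappa$. The set $\{H_\infty\le Y\}$ has volume $\mu_\infty Y^7$. These sets exhaust $\R^4$ up to a null set, so $\mu_\infty>0$. By monotone convergence,
\[ \kappa=\mu_\infty\int_{c\in\widehat\Z^4\text{ minimal}}n(c)^7\,dc=\mu_\infty\prod_p\mu_p. \]
Since $e_p\ge0$, we have $\mu_p\ge1-p^{-28}$. Thus $\kappa>0$, and the finiteness of $\kappa$ shows that every factor is finite and that the product converges.

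Finally, a curve has a second rational Weierstrass point only if $g_c$ has an integer root. Choosing the root and $c_2,c_3,c_4$ shows that there are $O((XV)^5)$ such $c$ with $\|c\|^2\le XV$. By Proposition~\ref{tail} with $V=X^{1/3}$, there are $O(X^{7-\delta})$ such $c$ with $H_F(c)\le X$. So forgetting the marked point does not change the formula. This proves Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{stats}]
We claim that, for some $\delta'>0$ and all $V\ge2$,
\begin{equation}\label{tight}
\#\{c\in\cC\mid H_F(c)\le X,\ \|c\|^2>XV\}\ll X^7V^{-\delta'}.
\end{equation}
If $V\le X^{1/C_1}$, the left side is at most $N(X)-N(X,V)$, which is $O(X^7V^{-1/80})$ by Theorem~\ref{main} and Proposition~\ref{bulk}. For larger $V$ it is therefore $O(X^{7-\delta})$, and by Proposition~\ref{tail} it vanishes unless $V\le X^{O(1)}$. This proves the claim.

For fixed $V$, a set of density zero for the naive height has $o(X^7)$ elements with $\|c\|^2\le XV$. Letting $V$ grow in \eqref{tight} gives the first assertion.

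Let $r(c)$ be the rank of the Jacobian. Bhargava and Gross \cite{BG} prove that the $2$-Selmer groups of these Jacobians have average size $3$ when ordered by naive height. So the sum of $2^{r(c)}$ over $\|c\|^2\le Y$ is $O(Y^7)$. In particular, the $c$ with $\|c\|^2\le2X$ contribute $O(X^7)$ to the sum of the ranks. For $j\ge2$ we use \eqref{tight} and the inequality $r\le8j+2^{r-8j}$ to get
\[ \sum_{\substack{H_F(c)\le X\\2^{j-1}X<\|c\|^2\le2^jX}}r(c)\ll X^7\big(j2^{-\delta'j}+2^{-j}\big). \]
The sum over $j$ converges, and $N(X)\gg X^7$ for large $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} F.~Barroero and M.~Widmer. Counting lattice points and o-minimal structures. \emph{Int. Math. Res. Not.} 2014, 4932--4957.

\bibitem{Bh4} M.~Bhargava. The density of discriminants of quartic rings and fields. \emph{Ann. of Math.} 162 (2005), 1031--1063.

\bibitem{Bh5} M.~Bhargava. The density of discriminants of quintic rings and fields. \emph{Ann. of Math.} 172 (2010), 1559--1591.

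\bibitem{BG} M.~Bhargava and B.~H.~Gross. The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point. In \emph{Automorphic representations and $L$-functions}, Tata Inst. Fund. Res., 2013, 23--91.

\bibitem{BM} B.~J.~Birch and J.~R.~Merriman. Finiteness theorems for binary forms with given discriminant. \emph{Proc. London Math. Soc.} 24 (1972), 385--394.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud. \emph{N\'eron models}. Springer, 1990.

\bibitem{CLR} G.~Comte, J.-M.~Lion and J.-P.~Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44 (2000), 884--888.

\bibitem{DH} H.~Davenport and H.~Heilbronn. On the density of discriminants of cubic fields II. \emph{Proc. Roy. Soc. London Ser. A} 322 (1971), 405--420.

\bibitem{Eke} T.~Ekedahl. An infinite version of the Chinese remainder theorem. \emph{Comment. Math. Univ. St. Paul.} 40 (1991), 53--59.

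\bibitem{ESZB} J.~S.~Ellenberg, M.~Satriano and D.~Zureick-Brown. Heights on stacks and a generalized Batyrev--Manin--Malle conjecture. \emph{Forum Math. Sigma} 11 (2023). arXiv:2106.11340.

\bibitem{Eve} J.-H.~Evertse. On equations in $S$-units and the Thue--Mahler equation. \emph{Invent. Math.} 75 (1984), 561--584.

\bibitem{EG} J.-H.~Evertse and K.~Gy\H ory. On the number of polynomials and integral elements of given discriminant. \emph{Acta Math. Hungar.} 51 (1988), 341--362.

\bibitem{Fal} G.~Faltings. Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. \emph{Invent. Math.} 73 (1983), 349--366.

\bibitem{GPSSY} T.~Genao, T.~Phillips, F.~Saia, T.~Santens and J.~Yin. Counting points on some genus zero Shimura curves. arXiv:2504.09400.

\bibitem{Gro} R.~P.~Groenewegen. An arithmetic analogue of Clifford's theorem. \emph{J. Th\'eor. Nombres Bordeaux} 13 (2001), 143--156.

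\bibitem{HP} C.~Han and J.-Y.~Park. Enumerating odd-degree hyperelliptic curves and abelian surfaces over $\mathbb P^1$. arXiv:2002.00563.

\bibitem{Hor} R.~Hortsch. Counting elliptic curves of bounded Faltings height. \emph{Acta Arith.} 173 (2016). arXiv:1505.05112.

\bibitem{Kau} I.~Kausz. A discriminant and an upper bound for $\omega^2$ for hyperelliptic arithmetic surfaces. \emph{Compositio Math.} 115 (1999), 37--69.

\bibitem{Kun} S.~Kunzweiler. Differential forms on hyperelliptic curves with semistable reduction. arXiv:1902.07784.

\bibitem{LR} E.~Lupoian and L.~Radi\v cevi\'c. Counting odd genus 2 curves with a marked rational 3-torsion point. arXiv:2607.09483.

\bibitem{Mus} S.~Muselli. Models and integral differentials of hyperelliptic curves. arXiv:2003.01830.

\end{thebibliography}

\end{document}
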